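\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The Dirichlet random walk seen from one orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boulanger and Glorieux proved that the Dirichlet random walk on a non-amenable Galois cover of a closed manifold has a spectral gap and a positive escape rate. For hyperbolic deck groups they also obtained convergence to the boundary and a central limit theorem. We give short proofs of these results. Restricted to any orbit, the four-step transition density is a symmetric probability measure on the deck group. A $TT^*$ computation bounds the norm of the Dirichlet operator on both sides by the spectral radii of these measures, and this replaces all the isoperimetry in the original proof.
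\end{abstract}

\maketitle

\section{Introduction}

Let $M_0$ be a closed Riemannian manifold and let $\pi:M\to M_0$ be a connected Galois Riemannian covering with deck group $\G$. Fix $o\in M$ and let $X_1,X_2,\dots$ be independent uniform points of $M_0$. Put $Z_0=o$, and let $Z_n$ be the point of $\pi^{-1}(X_n)$ nearest to $Z_{n-1}$, which is almost surely unique. In other words, one joins $\pi(o),X_1,X_2,\dots$ by minimizing geodesics and lifts the resulting path to $M$. This is the \textbf{Dirichlet random walk} of Boulanger and Glorieux \cite{BG}, and its Markov operator $\cO$ on $L^2(M)$ is the \textbf{Dirichlet operator}.

The purpose of this note is to give a simpler proof of their main theorem.

\begin{theorem}\label{th-main}
If $\G$ is non-amenable, there is $\ell>0$ such that $d(o,Z_n)/n\to\ell$ almost surely. If in addition $\G$ is Gromov hyperbolic, then almost surely $Z_n$ converges to a point of the Gromov boundary of $M$.
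\end{theorem}

We also reprove the two other theorems in the introduction of \cite{BG}.

\begin{theorem}\label{th-clt}
If $\G$ is non-amenable and Gromov hyperbolic, there is $\sigma\ge0$ such that $(d(o,Z_n)-\ell n)/\sqrt n$ converges in law to the centred Gaussian of variance $\sigma^2$.
\end{theorem}

\begin{theorem}[spectral gap]\label{th-gap}
One has $\|\cO\|<1$ if and only if $\G$ is non-amenable.
\end{theorem}

The difficulty of Theorem \ref{th-main} lies in Theorem \ref{th-gap}. In \cite{BG} the gap is reduced, in the manner of Cheeger, to a non-local isoperimetric inequality. That inequality is proved by extracting a ``self-fat'' part from an arbitrary open set, applying the co-area formula, and invoking a theorem of Coulhon and Saloff-Coste that transfers isoperimetry from $\G$ to $M$. We use none of these steps. Although the walk is in general not driven by a measure on a group, every orbit of $\G$ carries a true random walk on $\G$, and these walks control $\|\cO\|$. The proof needs no quantitative lower bound on the kernel and no uniformity in the orbit. It therefore also applies when $M_0$ is only complete and of finite volume (Remark \ref{rem-volume}).

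Theorem \ref{th-gap} descends from Kesten's criterion for groups \cite{Kes} and from Brooks's theorem for the Laplacian \cite{Bro}. The earlier work closest to our method is that of Saloff-Coste and Woess \cite{SW}. They decompose invariant transition operators along the orbits of a cocompact action and, under additional hypotheses, characterize amenability by comparison with an operator on the quotient. Norms of auxiliary walks on a fundamental group are used to estimate spectral radii of graphs by Ab\'ert, Glasner and Vir\'ag \cite{AGV}. For dependent increments driven by a symbolic system, see \cite{Sta} for a Kesten criterion and \cite{AS} for limit theorems. What this note contributes is Proposition \ref{prop-key}, which we have not found in the literature. The passage from the gap to the limit theorems is a shortened form of known arguments, credited where they occur.

The abstract of \cite{BG} also announces a converse to the first assertion of Theorem \ref{th-main}. That converse is not among the theorems of their paper, and the appendix shows that it fails. Nothing else here depends on the appendix.

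\section{Overview of the article}

Let $\mu$ be the Riemannian measure of $M$ divided by the volume of $M_0$, and let $\la\cdot,\cdot\ra$ be the scalar product of the real space $L^2(M,\mu)$. The \textbf{Dirichlet domain} of $x\in M$ is
\[
D_x=\{y\in M : d(y,x)<d(y,\g x)\text{ for all }\g\in\G\setminus\{e\}\}.
\]
We use two properties of these sets.
\begin{itemize}
\item[(D1)] $D_x$ is open, $\g D_x=D_{\g x}$, and $y\in D_x$ if and only if $x\in D_y$.
\item[(D2)] For every $x$, the sets $D_{\g x}$, $\g\in\G$, are disjoint, have measure $1$, and cover $M$ up to a null set.
\end{itemize}
Property (D1) holds because $\G$ acts by isometries with locally finite orbits. For (D2), suppose that $y$ has two nearest points in $\G x$. Then two minimizing geodesics join $\pi(x)$ to $\pi(y)$, so $\pi(y)$ lies in the cut locus of $\pi(x)$, which is a null set. Hence $\pi$ maps $D_x$ injectively onto a set of full measure, and (D2) follows.

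Consequently $(Z_n)$ is a Markov chain with transition density $p(x,y)=\one_{D_x}(y)$, and
\[
\cO f(x)=\la f,\one_{D_x}\ra\qquad\text{for every }x\in M .
\]
The density is symmetric, so $\cO$ is self-adjoint and $\|\cO\|\le1$. The steps of the walk have length at most $R:=\operatorname{diam}M_0$.

For $x\in M$ and $\g\in\G$ put
\[
\varphi_x=\cO\one_{D_x},\qquad \nu_x(\g)=\la\varphi_x,\varphi_{\g x}\ra .
\]
Thus $\varphi_x(y)=\mu(D_x\cap D_y)$ is the two-step density from $x$ to $y$, and $\nu_x(\g)$ is the four-step density from $x$ to $\g x$. For a probability measure $\nu$ on $\G$, let $A_\nu$ be the operator on $\ell^2(\G)$ with matrix $(\nu(\g^{-1}\g'))_{\g,\g'}$.

\begin{proposition}\label{prop-key}
For every $x\in M$, $\nu_x$ is a symmetric probability measure whose support generates $\G$. Moreover, the norms $\rho_x=\|A_{\nu_x}\|$ satisfy
\begin{equation}\label{eq-key}
\|\cO\|^4\ \le\ \int_{D_o}\rho_x\,d\mu(x)\ \le\ \|\cO\|^2 .
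\end{equation}
\end{proposition}

Section \ref{sec-gap} proves this proposition and Theorem \ref{th-gap}. Section \ref{sec-asymptotic} turns the gap into one exponential moment estimate, from which Theorems \ref{th-main} and \ref{th-clt} follow.

\section{The spectral gap theorem}\label{sec-gap}

\subsection{Reduction to Proposition \ref{prop-key}}
We recall Kesten's criterion. Its short classical proof is included for completeness.

\begin{lemma}[Kesten \cite{Kes}]\label{lem-kesten}
Let $\nu$ be a symmetric probability measure whose support generates the countable group $\G$. Then $\|A_\nu\|\le1$, with equality if and only if $\G$ is amenable.
\end{lemma}

\begin{proof}
Write $u^s(\g)=u(\g s)$, so that $A_\nu u=\sum_s\nu(s)u^s$. This operator is self-adjoint with non-negative entries. Its norm is therefore the supremum, over unit vectors $u\ge0$, of
\[
\la A_\nu u,u\ra=1-\tfrac12\sum_s\nu(s)\|u^s-u\|^2 .
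\]
So the norm equals $1$ exactly when there are unit vectors $u_n\ge0$ with $\|u_n^s-u_n\|\to0$ for all $s$ in the support, or equivalently for all $s\in\G$. If $\G$ is amenable, normalized indicators of F\o lner sets are such vectors. Conversely, given such vectors, we have $\|(u_n^s)^2-u_n^2\|_1\le2\|u_n^s-u_n\|\to0$. Any weak-$*$ cluster point of $(u_n^2)$ is then an invariant mean.
\end{proof}

\begin{proof}[Proof of (Proposition \ref{prop-key} $\Rightarrow$ Theorem \ref{th-gap})]
If $\G$ is non-amenable, then $\rho_x<1$ for every $x$. Since $\mu(D_o)=1$, the integral in \eqref{eq-key} is less than $1$, and so is $\|\cO\|$. If $\G$ is amenable, the integral equals $1$, and so does $\|\cO\|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-key}}

\emph{The measure $\nu_x$.}
By (D1), $\varphi_{\g x}(\g y)=\varphi_x(y)$. Hence
\begin{equation}\label{eq-gram}
\la\varphi_{\g x},\varphi_{\g'x}\ra=\nu_x(\g^{-1}\g'),
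\end{equation}
and in particular $\nu_x$ is symmetric. By (D2), for every $y$,
\begin{equation}\label{eq-unity}
\sum_{\g}\varphi_{\g x}(y)=\sum_\g\mu(D_{\g x}\cap D_y)=1 .
\end{equation}
Thus $\sum_\g\nu_x(\g)=\int\varphi_x\,d\mu=1$, because $\varphi_x$ is a probability density.

By (D1), the set $W=\{\varphi_x>0\}$ equals $\bigcup_{z\in D_x}D_z$, so it is open. Hence $\nu_x(\g)>0$ exactly when $W$ meets $\g W$. Let $H$ be the subgroup generated by these $\g$. The open sets $HW$ and $(\G\setminus H)W$ are disjoint, and they cover $M$ by \eqref{eq-unity}. Since $M$ is connected, $H=\G$.

\medskip
\emph{The inequalities.}
Define $T_x:L^2(M)\to\ell^2(\G)$ by sampling $\cO^2f$ along the orbit of $x$:
\[
T_xf(\g)=\cO^2f(\g x)=\la\cO f,\one_{D_{\g x}}\ra=\la f,\varphi_{\g x}\ra .
\]
The functions $\one_{D_{\g x}}$ are orthonormal by (D2), so Bessel's inequality gives $\|T_x\|\le\|\cO\|$. The adjoint $T_x^*$ sends the basis vector at $\g$ to $\varphi_{\g x}$, so \eqref{eq-gram} says that $T_xT_x^*=A_{\nu_x}$. Therefore
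\[
\rho_x=\|T_x\|^2\le\|\cO\|^2,
\]
which gives the second inequality in \eqref{eq-key}. (The function $x\mapsto\rho_x$ is measurable, as the supremum of $\la A_{\nu_x}u,u\ra$ over a countable dense set of unit vectors.) Finally, the translates of $D_o$ tile $M$, so
\[
\|\cO^2f\|^2=\int_{D_o}\sum_\g|\cO^2f(\g x)|^2\,d\mu(x)
=\int_{D_o}\|T_xf\|^2\,d\mu(x)\le\|f\|^2\int_{D_o}\rho_x\,d\mu(x).
\]
As $\cO$ is self-adjoint, $\|\cO^2\|^2=\|\cO\|^4$, and the first inequality follows. \qed

\begin{remark}\label{rem-volume}
This section used only (D1), (D2) and the connectedness of $M$. Theorem \ref{th-gap} therefore holds whenever $M_0$ is complete and of finite volume, even if $\G$ is not finitely generated.
\end{remark}

\section{Asymptotic behaviour of the walk}\label{sec-asymptotic}

In this section $\G$ is non-amenable, so that $\rho:=\|\cO\|$ lies in $(0,1)$. The letter $C$ denotes constants that depend only on the covering.

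\subsection{Two estimates}
The first estimate is the usual comparison of the spectral gap with volume growth.

\begin{lemma}\label{lem-moment}
There is $h>0$ such that, for every starting point $o$, every $w\in M$ and every $n\ge1$,
\[
\EE\, e^{-h\,d(w,Z_n)}\le C\rho^n .
\]
\end{lemma}

\begin{proof}
The Ricci curvature of $M$ is bounded below, so Bishop's inequality gives $h>0$ with $\mu(B(w,r))\le Ce^{hr}$ for all $w$ and $r$. Hence $f=e^{-h\,d(w,\cdot)}$ has $L^2$ norm bounded independently of $w$, and
\[
\EE f(Z_n)=\la\cO^{n-1}f,\one_{D_o}\ra\le\rho^{n-1}\|f\| .\qedhere
\]
\end{proof}

The second estimate concerns the hyperbolic case. Write
\[
(x|y)_w=\tfrac12\big(d(w,x)+d(w,y)-d(x,y)\big).
\]
If $\G$ is hyperbolic, then so is the quasi-isometric space $M$. This means that, for some $\delta\ge0$ and all $x,y,z,w\in M$,
\begin{equation}\label{eq-hyp}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta .
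\end{equation}
A sequence $(z_n)$ converges to a boundary point exactly when $(z_m|z_n)_o\to\infty$ as $m,n\to\infty$. Fix $\kappa\in(0,h]$ with $e^{\kappa\delta}\le\sqrt2$. The next lemma is the standard chain inequality behind visual metrics \cite[Chapter 7]{GdlH}.

\begin{lemma}\label{lem-chain}
Assume \eqref{eq-hyp}. If $d(z_k,z_{k+1})\le R$ for $0\le k<n$, then for every $w\in M$,
\[
e^{-\kappa(z_0|z_n)_w}\le2e^{\kappa R}\sum_{k=0}^ne^{-\kappa\,d(w,z_k)} .
\]
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Put $q(x,y)=e^{-\kappa(x|y)_w}$ and $S=\sum_{k<n}q(z_k,z_{k+1})$. Since $(z_k|z_{k+1})_w\ge d(w,z_k)-R$, it is enough to show that $q(z_0,z_n)\le2S$ for $n\ge1$. We argue by induction. Choose a step $(z_j,z_{j+1})$ such that the terms of $S$ before it, and those after it, each sum to at most $S/2$. This cuts the chain into at most three non-trivial pieces. For each piece, the value of $q$ at its endpoints is at most $S$, by induction for the two outer ones. Applying \eqref{eq-hyp} at most twice gives $q(z_0,z_n)\le e^{2\kappa\delta}S\le2S$.
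\end{proof}

\subsection{Proof of Theorem \ref{th-main}}\label{subsec-main}
For $1\le m\le n$, the number $d(Z_m,Z_n)$ is the distance between the ends of any lift of the broken geodesic through $X_m,\dots,X_n$. It is thus a function of $(X_m,\dots,X_n)$, and this function depends only on $n-m$. So the bounded variables $a_n=d(Z_1,Z_{n+1})$ satisfy
\[
a_{n+m}\le a_n+a_m\circ\theta^n,
\]
where $\theta$ is the shift of the sequence $(X_i)$, which is ergodic. By Kingman's subadditive theorem \cite{Kin}, $a_n/n$ converges almost surely to a constant $\ell$. Hence $d(o,Z_n)/n\to\ell$ almost surely, and also in mean because this ratio is at most $R$.

By Jensen's inequality and Lemma \ref{lem-moment}, $e^{-h\,\EE\, d(o,Z_n)}\le C\rho^n$. Therefore
\[
\ell\ge h^{-1}\log(1/\rho)>0 .
\]

Now let $\G$ be hyperbolic. For $m\le n$, Lemma \ref{lem-chain} gives
\[
e^{-\kappa(Z_m|Z_n)_o}\le2e^{\kappa R}\sum_{k\ge m}e^{-\kappa\,d(o,Z_k)} .
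\]
Since $\ell>0$, the right side is almost surely the tail of a convergent series. So $(Z_m|Z_n)_o\to\infty$, and $Z_n$ converges to a boundary point. (This last step is the one used in \cite{BG}, after Sullivan.) \qed

\subsection{Proof of Theorem \ref{th-clt}}
Let $\G$ be hyperbolic. As in \cite{BG}, we follow the strategy of Mathieu and Sisto \cite{MS}: a deviation inequality, then an approximation by independent blocks. The two estimates above give the deviation inequality directly.

\begin{lemma}\label{lem-deviation}
There is $c>0$ such that $\PP\big((x|Z_n)_o\ge t\big)\le Ce^{-ct}$ for every starting point $o$ and all $x\in M$, $n\ge0$, $t>0$.
\end{lemma}

\begin{proof}
We may assume $t\le d(o,x)$, as the event is empty otherwise. Let $w$ be the point at distance $t$ from $o$ on a minimizing geodesic from $o$ to $x$. Then $(w|x)_o=t$. On the event in question, \eqref{eq-hyp} gives $(w|Z_n)_o\ge t-\delta$, so that $(o|Z_n)_w=t-(w|Z_n)_o\le\delta$. By Lemma \ref{lem-chain} and Markov's inequality,
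\[
\PP\big((x|Z_n)_o\ge t\big)\le2e^{\kappa(R+\delta)}\sum_{k\ge0}\EE\,e^{-\kappa\,d(w,Z_k)} .
\]
If $k\le t/(2R)$, then $d(w,Z_k)\ge t/2$ and the $k$-th term is at most $e^{-\kappa t/2}$. If $k>t/(2R)$, that term is at most $(C\rho^k)^{\kappa/h}$, by Jensen's inequality and Lemma \ref{lem-moment}. Summing these bounds proves the lemma.
\end{proof}

For an interval $I=\{m,\dots,n\}$ of positive integers put $L(I)=d(Z_m,Z_n)$, and write $L_n=L(\{1,\dots,n\})$. We saw that $L(I)$ depends only on $(X_i)_{i\in I}$ and has the law of $L_{|I|}$. Since $|L_n-d(o,Z_n)|\le R$, it suffices to prove the theorem for $L_n$.

For adjacent intervals $I=\{m,\dots,k\}$ and $J=\{k+1,\dots,n\}$, the \textbf{defect} $L(I\cup J)-L(I)-L(J)$ is at most $2(Z_m|Z_n)_{Z_k}+R$ in absolute value. Condition on $Z_0,\dots,Z_k$ and apply Lemma \ref{lem-deviation} to the walk started at $Z_k$, with $x=Z_m$. This shows that all defects have $L^2$ norm at most some constant $K$. In particular $|\EE L_{qn}-q\,\EE L_n|\le qK$ for all $q\ge1$. Dividing by $q$ and letting $q\to\infty$, we get
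\begin{equation}\label{eq-mean}
|\EE L_n-\ell n|\le K .
\end{equation}

Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_q$. Merge them in pairs, leaving the last one alone if it has no partner, and repeat until one interval remains. Round $j=0,1,\dots$ consists of at most $(q-1)2^{-j}$ mergers. Their defects are independent, since they involve disjoint sets of $X_i$. The sum of all defects is $L_n-\sum_iL(I_i)$, so the standard deviation of this variable is at most
\begin{equation}\label{eq-blocks}
\sum_{j\ge0}K\sqrt{(q-1)2^{-j}}\le4K\sqrt{q-1} .
\end{equation}

Put $Y_n=(L_n-\EE L_n)/\sqrt n$ and $\sigma_n=\|Y_n\|_2$. Fix $k$, and use $\lfloor n/k\rfloor$ intervals of length $k$ followed by at most one shorter interval. Let $Y_{n,k}$ be the sum of $(L(I_i)-\EE L(I_i))/\sqrt n$ over the intervals of length $k$. By \eqref{eq-blocks},
\[
\|Y_n-Y_{n,k}\|_2\le\frac{4K}{\sqrt k}+\frac{kR}{\sqrt n} .
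\]
The terms of $Y_{n,k}$ are independent and identically distributed. So as $n\to\infty$ we have $\|Y_{n,k}\|_2\to\sigma_k$, and $Y_{n,k}$ converges in law to the centred Gaussian of variance $\sigma_k^2$. It follows that, for every real $t$,
\[
\limsup_{n\to\infty}|\sigma_n-\sigma_k|\le\frac{4K}{\sqrt k},\qquad
\limsup_{n\to\infty}\big|\EE\,e^{itY_n}-e^{-\sigma_k^2t^2/2}\big|\le\frac{4K|t|}{\sqrt k} .
\]
The first bound shows that $(\sigma_n)$ is a Cauchy sequence, with some limit $\sigma$. Letting $k\to\infty$ in the second gives $\EE\,e^{itY_n}\to e^{-\sigma^2t^2/2}$. Together with \eqref{eq-mean}, this proves the theorem. \qed

\appendix

\section{An amenable cover with positive escape rate}

The lamplighter group $\Lambda=(\ZZ/2\ZZ)\wr\ZZ^3$ is amenable. It has four generators, so it is the deck group of a cover of a closed surface of genus four. We use the following known fact, which originates with Kaimanovich and Vershik \cite{KV}. If a probability measure on $\Lambda$ has finite first moment and its support generates $\Lambda$ as a semigroup, then its Poisson boundary is non-trivial \cite{Ers}. By the entropy criterion \cite{KV}, the associated random walk then has positive entropy, and hence positive speed.

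\begin{proposition}
If $\G=\Lambda$, the Dirichlet random walk has positive escape rate.
\end{proposition}

\begin{proof}
The limit $\ell$ exists by the first paragraph of Subsection \ref{subsec-main}, which applies to any deck group. Let $r$ be the injectivity radius of $M_0$, so that $y\in D_x$ whenever $d(x,y)<r$. Put $V=B(o,r/2)$. Let $\tau_1<\tau_2<\cdots$ be the even integers $n\ge2$ for which $X_n$ and $X_{n+1}$ both lie in $\pi(V)$. Then $Z_{\tau_k}$ and $Z_{\tau_k+1}$ lie in the same translate $g_kV$, for a unique $g_k\in\G$.

The strings $(X_{\tau_k+1},\dots,X_{\tau_{k+1}})$ are independent and identically distributed, and their length has finite mean. The $k$-th string determines $g_k^{-1}g_{k+1}$. As the steps of $(Z_n)$ are bounded, $(g_k)$ is a random walk on $\G$ with finite first moment.

Given $\g\in\G$, choose points $z_0,\dots,z_{n+1}$ with $n\ge2$ even and $d(z_i,z_{i+1})<r$, such that $z_0=\dots=z_3=o$ and $z_n=z_{n+1}=\g o$. With positive probability the walk follows these points so closely that $g_1=e$ and $g_k=\g$ for some $k$. Hence the support of the step law of $(g_k)$ generates $\G$ as a semigroup.

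By the fact quoted above, and since $\G$ is quasi-isometric to $M$, we have $\liminf_k d(o,Z_{\tau_k})/k>0$ almost surely. As $\tau_k/k$ has a finite limit, $\ell>0$.
\end{proof}

\end{document}
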